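\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Crt}{\operatorname{Crt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title[A short proof of bounded-disorder coexistence]{A Short Proof of Bulk
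Universality and Bounded-Disorder Nonuniversality for Spherical \(p\)-Spin
Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix \(p\ge3\). Kim constructed a smooth, compactly supported disorder law
for the pure spherical \(p\)-spin model, with \(2p\) Gaussian moments, that
is universal in one sense and not in another. Its expected regularized
Kac--Rice functional on incoherent frames is asymptotic to the Gaussian one,
yet its annealed complexity in a compact energy window is strictly larger.
We give a short proof of this theorem, for the ordered and the symmetric
model at once. The lower bound counts one critical point, the global
maximum, and evaluates the Hamiltonian at one test vector. The comparison
replaces one coefficient at a time. Apart from textbook facts, the only
input is the Gaussian complexity formula of Auffinger, Ben Arous, and
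\v{C}ern\'y. The window may start at any positive energy where the Gaussian
complexity is negative. A half-page supplement recovers Kim's quantitative
comparison for subexponential disorder with \(m\) matching moments.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The question and the result}

The pure spherical \(p\)-spin Hamiltonian with independent coefficients
\(J_{i_1\cdots i_p}\) is
\[
 H_N^J(\sigma)=N^{-(p-1)/2}\sum_{i_1,\ldots,i_p=1}^N
 J_{i_1\cdots i_p}\sigma_{i_1}\cdots\sigma_{i_p},
 \qquad \sigma\in\R^N,\quad \norm{\sigma}^2=N.
\]
Let \(\Crt_N^J(B)\) be the number of its critical points on the sphere at
which \(H_N^J/N\in B\). For standard Gaussian coefficients \(G\), the
exponential growth rate of \(\E\Crt_N^G(B)\), called the annealed
complexity, was computed by Auffinger, Ben Arous, and \v{C}ern\'y
\cite{ABC}. Kim \cite{Kim} asked how much of this survives for other laws
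and proved the following.

\begin{theorem}[Informal; Kim]\label{thm:informal}
Let \(p\ge3\). Some symmetric law \(\mu\) with a \(C_c^\infty\) density and
\(2p\) Gaussian moments has both of these properties. The expected
regularized Kac--Rice functional on incoherent frames, divided by its
Gaussian value, tends to one. On a compact interval \(B\subset(0,\infty)\),
\[
 \liminf_{N\to\infty}\frac1N\log\E_\mu\Crt_N^J(B)
 >\lim_{N\to\infty}\frac1N\log\E\Crt_N^G(B).
\]
This is also true when the coefficient tensor is symmetric.
\end{theorem}

The precise version is Theorem~\ref{thm:main}. Our proof rests on two
observations.

\begin{enumerate}[label=\textbf{(\Alph*)},leftmargin=2.4em]
\item \emph{With \(2p\) moments, the crudest comparison is enough.} At an
incoherent point, each coefficient has influence at most \(N^{-1/2+o(1)}\)
on the logarithm of the integrand. Exchanging all the coefficients in turn
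therefore costs a relative error \(N^{p-(2p+1)/2+o(1)}\), which tends to
zero.

\item \emph{The global maximum is a critical point.} Hence
\(\E\Crt_N^J(B)\) is at least the probability that the maximum energy lies
in \(B\). To push the maximum above a level \(u\), it suffices to make the
energy large at one vector. A law with a little mass far from the origin
does this at an arbitrarily small exponential cost, while the Gaussian
complexity at a high level \(u\) is negative.
\end{enumerate}

The theorem, the functional, and several ideas used here are due to Kim
\cite{Kim}. These are the coherent block on order \(N^{1/p}\) coordinates,
the remote mass of polynomially small weight, the multiplicative form of
Lindeberg's method (compare \cite{Chatterjee}), and the use of Duhamel's
formula for the spectral term. For \(p=2\), vectors spread over order
\(\sqrt N\) coordinates appear in the work of Augeri, Guionnet, and Husson
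\cite{AGH} on nonuniversal large deviations of the top eigenvalue. The
inequality in (B) is used in \cite{ABC} to bound the ground state by the
complexity; we use it to bound the complexity by the ground state.

Two later papers treat disorder with a Gaussian component. Chen, Lu, and Sen
\cite{CLS} prove that the annealed complexity is universal when the other
component is strictly sub-Gaussian. Kivimae and McKenna \cite{KM} prove that
the Gaussian value is a lower bound when the other component is
subexponential. They also point out that universality should fail beyond the
typical ground-state energy, which is the regime of (B). A compactly
supported law has no Gaussian component, and we know of no earlier proof of
Theorem~\ref{thm:informal} other than Kim's.

\subsection{Contributions}

\begin{enumerate}[label=\arabic*.,leftmargin=2.1em]
\item \emph{The lower bound.} The proof in \cite{Kim} splits the Hamiltonian
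into a rank-one profile and two errors, bounds one of them by chaining, and
traps a local maximum inside a spherical cap. The symmetric model needs a
second proof, through a square-free approximation of the profile. We replace
all of this by one evaluation and one union bound, valid in both models.

\item \emph{The law.} We write down the density of \(\mu\) in one formula,
in place of a construction by smoothed Gaussian quadrature. Of the Gaussian
complexity we need only that it is continuous, strictly decreasing, and
eventually negative.

\item \emph{The comparison.} Kim derives the ratio limit from an aggregate
influence estimate along an interpolation of product measures. A cruder
sequential bound is also recorded in \cite[Corollary~2.12]{Kim}. We note
that it suffices, and we prove it by measuring energy, gradient, and Hessian
in a single Euclidean norm. A log-Lipschitz majorant then recovers the
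aggregate rate as well, without the covariance identities and tilted-moment
estimates of \cite[Section~6]{Kim}.
\end{enumerate}

\subsection{Inputs and scope}

We use \cite[Theorem~2.8]{ABC}, restated as \eqref{eq:ABC}, for the Gaussian
side of the strict inequality. We also use Hoeffding's inequality and the
volumetric bound for nets on the sphere. No result of \cite{Kim} is assumed.
That paper contains further results which we do not reprove, among them the
limit of the regularized Gaussian pressure, extensions to Weibull tails, and
a conditional transfer to exact counts.

\subsection{Organization}

Section~\ref{sec:model} gives the definitions and statements.
Sections~\ref{sec:jet} and~\ref{sec:lindeberg} carry out (A), and
Section~\ref{sec:block} carries out (B). The proof of the main theorem is
then complete. Section~\ref{sec:rate} adds the aggregate rate.

\section{Model, regularized functional, and main results}\label{sec:model}

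Throughout, \(p\ge3\) is fixed. The norm \(\norm{\cdot}\) is Euclidean; for
matrices and tensors this means the Hilbert--Schmidt norm.

\subsection{The two tensor models}

Let \(\cA\) be the partition of \([N]^p\) into singletons (the \emph{ordered
model}) or into orbits under permutation of the \(p\) positions (the
\emph{symmetric model}). A cell \(\alpha\in\cA\) has size
\(d_\alpha\le p!\), and all its elements give the same monomial
\(x^\alpha=x_{i_1}\cdots x_{i_p}\). For \(z\in\R^{\cA}\), define a tensor
\(T(z)\) and a polynomial \(P_z\) by
\[
 T(z)_I=d_\alpha^{-1/2}z_\alpha\quad(I\in\alpha),\qquad
 P_z(x)=\ip{T(z)}{x^{\otimes p}}
 =\sum_{\alpha\in\cA}d_\alpha^{1/2}z_\alpha x^\alpha .
\]
The map \(T\) is a linear isometry. The Hamiltonian is
\(H_N^z=N^{-(p-1)/2}P_z\), and its energy density at a unit vector \(x\) is
\[
 h_z(x)=N^{-1}H_N^z(\sqrt N x)=N^{-1/2}P_z(x).
\]
The disorder \(J=(J_\alpha)\) has independent coordinates, and
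\(G=(G_\alpha)\) is standard Gaussian. Since
\(\E P_G(x)P_G(y)=\ip xy^p\) for either partition, the two Gaussian
Hamiltonians have the same law. A law \emph{matches \(m\) moments} if its
moments of orders \(1,\ldots,m\) are those of a standard Gaussian.

\subsection{Incoherent frames and admissible weights}

Put \(n=N-1\), and write an orthogonal \(N\times N\) matrix as \(O=(U,x)\),
with last column \(x\). In the tangent basis \(U\), the spherical gradient
and Hessian of \(H_N^z\) at \(\sqrt Nx\) are
\begin{equation}\label{eq:jet}
 g_z=U^{\mathsf T}\nabla P_z(x),\qquad
 A_z=N^{-1/2}\bigl(U^{\mathsf T}\nabla^2P_z(x)U-pP_z(x)I_n\bigr).
\end{equation}
The last term is the curvature correction, rewritten by Euler's identity
\(\ip{x}{\nabla P_z(x)}=pP_z(x)\).

\begin{definition}\label{def:admissible}
Let \(m\ge2\). A triple \((V,\eps,f)\) is \emph{\(m\)-admissible} if
\(\eps>0\), if \(V\in C^{m+1}(\R)\) is bounded below and has bounded
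derivatives of orders \(1,\ldots,m+1\), and if the real function \(f\) is
either \(\ell_\eta(y)=\frac12\log(y^2+\eta^2)\) with \(\eta>0\), or
\[
 f(y)=c+\int_\R e^{ity}\widehat f_0(t)\dd t
 \qquad\text{with}\qquad
 \int_\R(1+\abs t^{m+1})\abs{\widehat f_0(t)}\dd t<\infty.
\]
\end{definition}

With \(\kappa_\eps(y)=\eps/(\pi(y^2+\eps^2))\), the regularized Kac--Rice
integrand is
\[
 F_O(z)=\exp\Bigl\{-NV(h_z(x))+\sum_{j=1}^n\log\kappa_\eps(g_{z,j})
 +\Tr f(A_z)\Bigr\}.
\]
For \(L>0\), set
\[
 r_N=L\sqrt{\frac{\log N}N},\qquad
 q_N=\sqrt N\,r_N^{p-1}=L^{p-1}N^{-(p-2)/2}(\log N)^{(p-1)/2}.
\]
The sets of incoherent and of point-incoherent frames are
\[
 \cO_{N,L}=\{O:\max_{i,j}\abs{O_{ij}}\le r_N\}
 \ \subset\ 
 \widehat\cO_{N,L}=\{O:\norm x_\infty\le r_N\}.
\]
Both have positive measure under the Haar probability \(\nu_N\) when \(N\)
is large, because they contain a neighborhood of the discrete cosine matrix,
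whose entries are at most \(\sqrt{2/N}\) in size. With \(\omega_N\) the area
of the sphere of radius \(\sqrt N\), the two functionals of \cite{Kim} are
\[
 \cZ_{N,L}^J=\omega_N\int_{\cO_{N,L}}F_O(J)\,\nu_N(\mathrm dO),\qquad
 \widehat\cZ_{N,L}^J
 =\omega_N\int_{\widehat\cO_{N,L}}F_O(J)\,\nu_N(\mathrm dO).
\]

\subsection{The Gaussian complexity}

Let \(E_\infty=2\sqrt{(p-1)/p}\), and for \(u\ge0\) put
\[
 \theta(u)=\frac12\log(p-1)-\frac{p-2}{4(p-1)}u^2
 -\frac2{E_\infty^2}\int_0^u\sqrt{(y^2-E_\infty^2)_+}\dd y.
\]
After the change of sign \(G\mapsto-G\), \cite[Theorem~2.8]{ABC} states that
\begin{equation}\label{eq:ABC}
 \lim_{N\to\infty}\frac1N\log\E\Crt_N^G((u,\infty))=\theta(u),
 \qquad u\ge0.
\end{equation}
The function \(\theta\) is continuous and strictly decreasing, and it tends
to \(-\infty\). If \(0<v<u<u'\), then \([u,u']\) contains
\((u,\infty)\setminus(u',\infty)\) and is contained in \((v,\infty)\).
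Letting \(v\uparrow u\) gives
\begin{equation}\label{eq:window}
 \lim_{N\to\infty}\frac1N\log\E\Crt_N^G([u,u'])=\theta(u).
\end{equation}

\subsection{Main results}

All statements hold in both models.

\begin{theorem}[Bulk comparison]\label{thm:bulk}
Fix \(m\ge2\), \(K,L>0\), and an \(m\)-admissible triple. Suppose that each
\(J_\alpha\) matches \(m\) moments and satisfies
\(\E e^{\abs{J_\alpha}/K}\le2\). There is a constant \(C\), depending only
on \(p,m,K,L,V,\eps,f\), such that for large \(N\) the expectations below
are finite and positive, and
\begin{equation}\label{eq:bulk}
 \Bigl|\log\frac{\E\cZ_{N,L}^J}{\E\cZ_{N,L}^G}\Bigr|\le CN^pq_N^{m+1}.
\end{equation}
The same is true of \(\widehat\cZ_{N,L}\).
\end{theorem}

\begin{theorem}[Nonuniversality for bounded disorder]\label{thm:block}
Fix \(m\ge2\) and \(u>0\) with \(\theta(u)<0\). There are a symmetric law
\(\mu\), which has a \(C_c^\infty\) density and matches \(m\) moments, and
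an interval \(B=[u,u']\) with \(u<u'<\infty\), such that for i.i.d.\
coordinates of law \(\mu\),
\begin{equation}\label{eq:block}
 \liminf_{N\to\infty}\frac1N\log
 \Pp\Bigl(\max_{\norm x=1}h_J(x)\in B\Bigr)
 >\lim_{N\to\infty}\frac1N\log\E\Crt_N^G(B).
\end{equation}
One choice of \(\mu\) and \(B\) serves both models.
\end{theorem}

The probability in \eqref{eq:block} is a lower bound for the expected number
of local maxima with energy density in \(B\). By symmetry it is also one for
local minima in \(-B\). Thus Theorem~\ref{thm:block} contains the strict
inequalities of \cite[Theorem~2.26 and Corollary~2.30]{Kim}.

The next statement is \cite[Theorem~2.32]{Kim}, the formal version of
Theorem~\ref{thm:informal}.

\begin{theorem}[Coexistence]\label{thm:main}
There are a symmetric law \(\mu\), which has a \(C_c^\infty\) density and
matches \(2p\) moments, and a compact interval \(B\subset(0,\infty)\) with
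the following properties. For every \(L>0\) and every \(2p\)-admissible
triple,
\[
 \frac{\E_\mu\cZ_{N,L}^J}{\E\cZ_{N,L}^G}\longrightarrow1,\qquad
 \frac{\E_\mu\widehat\cZ_{N,L}^J}{\E\widehat\cZ_{N,L}^G}\longrightarrow1,
\]
whereas
\[
 \liminf_{N\to\infty}\frac1N\log\E_\mu\Crt_N^J(B)
 >\lim_{N\to\infty}\frac1N\log\E\Crt_N^G(B).
\]
\end{theorem}

\begin{proof}
Take \(\mu\) and \(B\) from Theorem~\ref{thm:block} with \(m=2p\). A global
maximum is a critical point, so \eqref{eq:block} gives the strict
inequality. Since \(\mu\) is compactly supported, Theorem~\ref{thm:bulk}
applies for some \(K\). Finally, \(p\ge3\) gives \(q_N\le N^{-1/2+o(1)}\),
and hence \(N^pq_N^{2p+1}\le N^{-1/2+o(1)}\to0\).
\end{proof}

The last result is the quantitative comparison \cite[Theorem~2.9]{Kim}. It
is not needed for Theorem~\ref{thm:main}.

\begin{theorem}[Aggregate rate]\label{thm:rate}
In Theorem~\ref{thm:bulk}, the right side of \eqref{eq:bulk} may be replaced
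by \(CNq_N^{m-1}\). In particular, the logarithm of the ratio is always
\(o(N)\), and the ratio tends to one if \((m-1)(p-2)>2\).
\end{theorem}

\section{The derivative jet and coordinate influences}\label{sec:jet}

Fix \(O\in\widehat\cO_{N,L}\), and abbreviate
\[
 F=F_O,\qquad \Psi=\log F,\qquad \tau=r_N^{p-1},\qquad q=q_N=\sqrt N\,\tau.
\]
Constants \(C\) may change from line to line, but depend only on the
parameters listed in Theorem~\ref{thm:bulk}. We factor
\(\Psi=\Phi\circ\Lambda\) through the Euclidean space
\(\R\times\R^n\times\operatorname{Sym}_n\), where
\[
 \Lambda z=(P_z(x),g_z,A_z),\qquad
 \Phi(y,g,A)=-NV\bigl(y/\sqrt N\bigr)
 +\sum_{j=1}^n\log\kappa_\eps(g_j)+\Tr f(A).
\]
The map \(\Lambda\) is linear, and \(\Phi\) does not depend on the frame.

\begin{lemma}\label{lem:Phi}
We have \(\norm{\nabla\Phi}\le C\sqrt N\). For all \(\xi,\zeta\), the
function \(s\mapsto\Phi(\xi+s\zeta)\) is \(C^{m+1}\), and its derivative of
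order \(k\) is bounded by \(C\norm\zeta^k\) for \(2\le k\le m+1\).
\end{lemma}

\begin{proof}
For both kinds of \(f\),
\[
 f'(y)=\int_\R e^{ity}\psi(t)\dd t,\qquad
 \int_\R(1+\abs t^m)\abs{\psi(t)}\dd t<\infty.
\]
Indeed, take \(\psi(t)=\operatorname{sgn}(t)e^{-\eta\abs t}/(2i)\) for
\(\ell_\eta\), and \(\psi(t)=it\widehat f_0(t)\) otherwise. In particular
\(f'\) is bounded, as is every derivative of \(\log\kappa_\eps\) of positive
order. The three components of \(\nabla\Phi\) are
\(-\sqrt N\,V'(y/\sqrt N)\), the vector \(((\log\kappa_\eps)'(g_j))_j\), and
the matrix \(f'(A)\). Each has norm at most \(C\sqrt N\).

Let \(2\le k\le m+1\) and \(\zeta=(y',g',W)\). The \(k\)th derivatives of
the first two terms of \(\Phi\) are bounded by \(CN^{1-k/2}\abs{y'}^k\) and
\(C\sum_j\abs{g_j'}^k\), hence by \(C\norm\zeta^k\). For the third term,
\[
 \frac{\mathrm d}{\mathrm ds}\Tr f(A+sW)
 =\int_\R\Tr\bigl(We^{it(A+sW)}\bigr)\psi(t)\dd t.
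\]
Iterate Duhamel's formula
\(\frac{\mathrm d}{\mathrm ds}e^{M(s)}
=\int_0^1e^{\lambda M(s)}M'(s)e^{(1-\lambda)M(s)}\dd\lambda\).
It shows that the \((k-1)\)st derivative of \(e^{it(A+sW)}\) is
\((it)^{k-1}\) times an average of products of unitary matrices and \(k-1\)
copies of \(W\). Its norm is therefore at most
\(\abs t^{k-1}\norm W^{k-1}\). By Cauchy--Schwarz, the \(k\)th derivative of
\(\Tr f(A+sW)\) is at most \(\norm W^k\int\abs t^{k-1}\abs{\psi(t)}\dd t\).
\end{proof}

\begin{proposition}[Influence of one coordinate]\label{prop:influence}
For every \(\alpha\in\cA\), everywhere on \(\R^\cA\),
\begin{gather}
 \abs{\partial_\alpha\Psi}\le Cq,\qquad
 \abs{\partial_\alpha^k\Psi}\le C\tau^k\quad(2\le k\le m+1),
 \label{eq:Psi}\\
 \abs{\partial_\alpha^{m+1}F}
 \le C\bigl(\abs{\partial_\alpha\Psi}+\tau\bigr)^{m+1}F\le Cq^{m+1}F.
 \label{eq:F}
\end{gather}
\end{proposition}

\begin{proof}
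Since \(U\) has orthonormal columns and \(\norm{I_n}\le\sqrt N\),
\eqref{eq:jet} gives
\begin{equation}\label{eq:Lambda}
 \norm{\Lambda z}\le(p+1)\abs{P_z(x)}+\norm{\nabla P_z(x)}
 +N^{-1/2}\norm{\nabla^2P_z(x)}.
\end{equation}
Let \(r=\norm x_\infty\), so that \(N^{-1/2}\le r\le\min\{1,r_N\}\). By the
product rule, the monomial \(x^\alpha\), its gradient, and its Hessian have
norms at most \(r^p\), \(pr^{p-1}\), and \(p^2r^{p-2}\). Hence the basis
vector \(e_\alpha\) satisfies
\(\norm{\Lambda e_\alpha}\le Cr^{p-1}\le C\tau\), and \eqref{eq:Psi} follows
from Lemma~\ref{lem:Phi} with \(\zeta=\Lambda e_\alpha\). The quotient
\(\partial_\alpha^{m+1}F/F\) is a fixed linear combination of products
\(\prod_j\partial_\alpha^{k_j}\Psi\) with \(k_j\ge1\) and
\(\sum_jk_j=m+1\). This gives \eqref{eq:F}.
\end{proof}

\section{Replacement and the proof of the bulk comparison}
\label{sec:lindeberg}

\begin{lemma}[Replacement under a majorant]\label{lem:replace}
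Let \(X,Y,Z\) be real random variables, each satisfying
\(\E e^{\abs{\,\cdot\,}/K}\le2\), and let \(X\) and \(Y\) have the same
first \(m\) moments. Suppose that \(\phi\in C^{m+1}(\R)\) and
\(\abs{\phi^{(m+1)}}\le w\), where \(w>0\) and \(\log w\) is
\((2K)^{-1}\)-Lipschitz. Then
\[
 \abs{\E\phi(X)-\E\phi(Y)}\le6(2K)^{m+1}\,\E w(Z).
\]
\end{lemma}

\begin{proof}
At \(s\), the function \(\phi\) differs from its Taylor polynomial of degree
\(m\) about zero by at most
\[
 \frac{\abs s^{m+1}}{(m+1)!}\,w(0)e^{\abs s/(2K)}
 \le(2K)^{m+1}w(0)e^{\abs s/K}.
\]
The polynomial has the same mean under \(X\) and \(Y\), so
\(\abs{\E\phi(X)-\E\phi(Y)}\le4(2K)^{m+1}w(0)\). By Jensen's inequality,
\(\E w(Z)\ge w(0)\,\E e^{-\abs Z/(2K)}\ge w(0)/\sqrt2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
Enlarge \(K\) so that \(\E e^{\abs{G_\alpha}/K}\le2\), and take \(G\)
independent of \(J\). Since \(q\to0\), \eqref{eq:Psi} gives
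\(\abs{\partial_\alpha\Psi}\le(2K)^{-1}\) for large \(N\). In particular,
\begin{equation}\label{eq:envelope}
 0<F(z)\le e^{\Phi(0)}\prod_\alpha e^{\abs{z_\alpha}/K}.
\end{equation}
So all the expectations below are positive and, for each \(N\), bounded
uniformly in the frame.

Order the cells, and let \(S_j\) be the expectation of \(F\) when the first
\(j\) coordinates are taken from \(G\) and the rest from \(J\). Condition on
all coordinates except the \(j\)th, and let \(\phi\) be \(F\) as a function
of that coordinate. By \eqref{eq:F}, Lemma~\ref{lem:replace} applies with
\(w=Cq^{m+1}\phi\). Taking for \(Z\) each of the two exchanged variables in
turn, and then averaging over the other coordinates, we obtain
\[
 \abs{S_j-S_{j-1}}\le Cq^{m+1}\min\{S_j,S_{j-1}\}.
\]
Thus \(\abs{\log S_j-\log S_{j-1}}\le Cq^{m+1}\). There are at most \(N^p\)
cells, so
\[
 e^{-CN^pq^{m+1}}\E F_O(G)\le\E F_O(J)\le e^{CN^pq^{m+1}}\E F_O(G).
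\]
Integrate over \(\cO_{N,L}\) or over \(\widehat\cO_{N,L}\).
\end{proof}

\section{The global maximum and nonuniversality}\label{sec:block}

\subsection{The law}

\begin{lemma}\label{lem:law}
For every \(m\ge2\) and \(\delta>0\), there are \(b>0\) and a symmetric law
\(\mu\), which has a \(C_c^\infty\) density and matches \(m\) moments, such
that \(\mu([b,\infty))\ge e^{-\delta b^2}\).
\end{lemma}

\begin{proof}
Let \(\gamma\) be the standard Gaussian density. Fix an even smooth function
\(\chi:\R\to[0,1]\) that equals one on \([-2,2]\) and vanishes outside
\([-3,3]\). For \(b\ge3\), put
\begin{equation}\label{eq:density}
 \rho_b(y)=\bigl(\gamma(y)+b^{-m-2}\bigr)\chi(y/b)+Q_b(y)\chi(y),
\end{equation}
where \(Q_b\) is the polynomial of degree at most \(m\) for which \(\rho_b\)
and \(\gamma\) have the same moments of orders \(0,\ldots,m\). It exists and
is unique because the Gram matrix \((\int y^{i+j}\chi)_{0\le i,j\le m}\) is
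positive definite. By uniqueness it is even.

As \(b\to\infty\), the moments of orders \(0,\ldots,m\) of the first summand
in \eqref{eq:density} tend to those of \(\gamma\), since the term
\(b^{-m-2}\) contributes \(O(1/b)\). Hence \(Q_b\to0\). For large \(b\) we
have \(\abs{Q_b}\le\gamma\) on \([-3,3]\), where \(\chi(y/b)=1\), and so
\(\rho_b\) is a probability density. On \([b,b+1]\) it is at least
\(b^{-m-2}\), which exceeds \(e^{-\delta b^2}\) for large \(b\).
\end{proof}

\subsection{Two tail bounds for the maximum}

Write \(M_N=\max_{\norm x=1}h_J(x)\).

\begin{lemma}\label{lem:tails}
Let the \(J_\alpha\) be i.i.d.\ with a centered law \(\mu\) supported in
\([-R,R]\). Suppose that \(\mu([b,\infty))\ge e^{-\delta b^2}\) for some
\(b,\delta>0\). Then, for every \(u>0\),
\begin{align}
 \liminf_{N\to\infty}\frac1N\log\Pp(M_N\ge u)&\ge-p!\,\delta u^2,
 \label{eq:lower}\\
 \limsup_{N\to\infty}\frac1N\log\Pp(M_N>u)
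 &\le p\log(1+4p)-\frac{u^2}{8R^2}.\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
Let \(k\) be the least positive integer with \(b^2k^p\ge p!\,u^2N\). Then
\(b^2k^p/N\to p!\,u^2\), and \(k\le N\) for large \(N\). The block \([k]^p\)
is a union of at most \(k^p\) cells. With probability at least
\(e^{-\delta b^2k^p}\), all these cells have \(J_\alpha\ge b\), so that
\(T(J)_I\ge b/\sqrt{p!}\) for every \(I\in[k]^p\). On this event the unit
vector \(x_*=k^{-1/2}(e_1+\cdots+e_k)\) satisfies
\[
 M_N\ge h_J(x_*)=\frac1{\sqrt{Nk^p}}\sum_{I\in[k]^p}T(J)_I
 \ge\frac{bk^{p/2}}{\sqrt{p!\,N}}\ge u.
\]
This proves \eqref{eq:lower}.

The bound \eqref{eq:upper} is the usual net argument for tensors; see, for
example, \cite{TS}. The unit sphere has a \(1/(2p)\)-net with at most
\((1+4p)^N\) points \cite[Corollary~4.2.13]{Vershynin}. Let \(S\) be the
maximum of \(\ip{T(J)}{y_1\otimes\cdots\otimes y_p}\) over unit vectors
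\(y_1,\ldots,y_p\), so that \(S\ge\sqrt NM_N\). Moving the \(y_j\) to the
net one at a time changes this form by at most \(S/2\) in total. Therefore,
if \(M_N>u\), the form exceeds \(u\sqrt N/2\) at some \(p\)-tuple of net
points. At a fixed tuple it equals \(\sum_\alpha c_\alpha J_\alpha\) with
\(\sum_\alpha c_\alpha^2\le1\), because \(T\) is an isometry. Hoeffding's
inequality
\(\Pp(\sum_\alpha c_\alpha J_\alpha\ge t)\le e^{-t^2/(2R^2)}\) and a union
bound give \(\Pp(M_N>u)\le(1+4p)^{pN}e^{-Nu^2/(8R^2)}\).
\end{proof}

\subsection{Proof of the strict inequality}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Since \(\theta(u)<0\), we can choose \(\delta>0\) with
\(-p!\,\delta u^2>\theta(u)\). Take \(\mu\) from Lemma~\ref{lem:law}. By
\eqref{eq:upper}, there is \(u'>u\) such that \(\Pp(M_N>u')\) has upper
exponential rate less than \(\theta(u)\). In
\[
 \Pp(M_N\in[u,u'])=\Pp(M_N\ge u)-\Pp(M_N>u'),
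\]
the second term is then exponentially smaller than the first, by
\eqref{eq:lower}. The left side of \eqref{eq:block} is thus at least
\(-p!\,\delta u^2\). By \eqref{eq:window}, the right side is \(\theta(u)\).
None of these choices depends on the model.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The aggregate rate}\label{sec:rate}

As in \cite{Kim}, we now move all coordinates together along a path of
mixtures, an interpolation also used by Knowles and Yin \cite{KY}. The
shortcut is to apply Lemma~\ref{lem:replace} with a majorant that retains
the true size of \(\partial_\alpha\Psi\).

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Keep the notation of Sections~\ref{sec:jet} and~\ref{sec:lindeberg}.
Contracting a tensor with a unit vector does not increase its norm. The
quantities \(P_z(x)\), \(\nabla P_z(x)\), and \(\nabla^2P_z(x)\) are sums of
\(1\), \(p\), and \(p(p-1)\) contractions of \(T(z)\) with copies of \(x\).
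Hence \eqref{eq:Lambda} gives \(\norm{\Lambda z}\le C\norm z\), and
Lemma~\ref{lem:Phi} gives \(\norm{\nabla\Psi}\le C\sqrt N\). Put
\(\beta_\alpha=\abs{\partial_\alpha\Psi}+\tau\). For large \(N\),
\begin{equation}\label{eq:sum}
 \sum_\alpha\beta_\alpha^{m+1}
 \le Cq^{m-1}\norm{\nabla\Psi}^2+CN^p\tau^{m+1}\le CNq^{m-1},
\end{equation}
since \(N^p\tau^{m+1}=Nq^{m-1}\cdot N^{-(m-1)/2}(L^2\log N)^{p-1}\).

As a function of \(z_\alpha\), the quantity \(\beta_\alpha\) is at least
\(\tau\) and is \(C\tau^2\)-Lipschitz, by \eqref{eq:Psi}. Its logarithm is
therefore \(C\tau\)-Lipschitz. By \eqref{eq:F}, the function
\(w_\alpha=C\beta_\alpha^{m+1}F\) dominates
\(\abs{\partial_\alpha^{m+1}F}\), and \(\log w_\alpha\) is \(Cq\)-Lipschitz
in \(z_\alpha\). For large \(N\) it is a valid majorant in
Lemma~\ref{lem:replace}.

Let \(Z^t\) be obtained from \(J\) by replacing each \(J_\alpha\) with
\(G_\alpha\), independently with probability \(t\). By \eqref{eq:envelope},
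\(S(t)=\E F(Z^t)\) is finite. It is a polynomial in \(t\), and
\[
 S'(t)=\sum_\alpha
 \E\bigl[F(Z^t_{-\alpha},G_\alpha)-F(Z^t_{-\alpha},J_\alpha)\bigr],
\]
where \(Z^t_{-\alpha}\) denotes the coordinates other than \(\alpha\). Apply
Lemma~\ref{lem:replace} conditionally on \(Z^t_{-\alpha}\), with
\(Z=Z^t_\alpha\), and then use \eqref{eq:sum}:
\[
 \abs{S'(t)}\le C\sum_\alpha\E w_\alpha(Z^t)\le CNq^{m-1}S(t).
\]
Hence \(\abs{\log\E F_O(J)-\log\E F_O(G)}\le CNq^{m-1}\), uniformly in the
frame. Exponentiate and integrate over frames as before. The two
consequences follow from the formula for \(q_N\).
\end{proof}

\section{Discussion}

The two halves of Theorem~\ref{thm:main} concern different parts of the
sphere. The test vector \(x_*\) has coordinates of order \(N^{-1/(2p)}\),
far above the cutoff \(r_N\) at which the comparison operates. We never need
to know where the maximum is attained, and this is what removes the cap and
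chaining arguments. In exchange, our proof does not locate the critical
point, whereas Kim's places it in a cap around \(x_*\). Neither proof shows
that the non-Gaussian complexity has a limit.

\end{document}
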